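\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[A short proof of asymptotic stability]{A short proof of asymptotic
stability in energy space for ground states of nonlinear Schr\"odinger
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

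\begin{abstract}
Cuccagna and Mizumachi proved that even $H^1$ solutions of
$$iu_t+\Delta u+\beta(|u|^2)u=0,\qquad x\in\R^d,\quad d\ge3,$$
which start near an orbitally stable ground state with one internal mode split
into a ground state and a free wave, provided the Fermi Golden Rule (FGR) holds.
We give a short proof of their theorem. Orbital stability bounds the radiation
at both ends of any time interval. A comparison of the forward and backward
Duhamel formulas then controls the radiation and the internal mode by one linear
inequality. Dispersive estimates are needed only for the free Schr\"odinger
group, and no damping coefficient is computed.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the large time behavior, near a ground state, of solutions of
\begin{equation}\label{eq:NLS}
iu_t+\Delta u+\beta(|u|^2)u=0,\qquad u(0)=u_0\in H^1(\R^d),\qquad d\ge3.
\tag{NLS}
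\end{equation}

A nonzero eigenvalue of the linearization, called an internal mode, produces
linear oscillations that do not decay. The nonlinearity damps them by coupling
one of their harmonics to the continuous spectrum. This is the Fermi Golden Rule
(FGR) mechanism of Sigal \cite{Si}, Buslaev and Perelman \cite{BP}, and Soffer
and Weinstein \cite{SW}. Harmonics of any order were treated by Zhou and Sigal
\cite{GS} for localized data. Using endpoint Strichartz estimates as in
Gustafson, Nakanishi and Tsai \cite{GNT}, Cuccagna and Mizumachi \cite{CM}
reached the energy space and removed a sign condition from (FGR). The sign was
later derived from the Hamiltonian structure in \cite{Cu}.

The simplest approach known to us is the refined profile method of Cuccagna and
Maeda \cite{CMa1,CMa2}. It dispenses with normal form transformations, and in
\cite{CMa1} it covers several modes and moving solitons in $\R^3$. Even for one
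mode and even data, four steps remain in it. One needs Strichartz estimates for
the linearized flow. One subtracts an outgoing wave from the radiation and bounds
the rest by a local decay estimate for the flow composed with the outgoing
resolvent. One extracts a damping term of definite sign from an energy identity.
Finally, a bootstrap joins these estimates. Here we replace all four steps by a
single linear inequality, Lemma \ref{lem:linear}, which we prove from the free
estimates, a compactness argument and Plancherel's theorem.

The hypotheses are those of \cite{CM}, with the same labels.
\begin{itemize}
\item[(H1)] The function $\beta:\R\to\R$ is smooth and vanishes at $0$.
\item[(H2)] For some $1<p<\frac{d+2}{d-2}$ and all $|v|\ge1$ we have
$|\beta(v^2)|+|v\frac{d}{dv}\beta(v^2)|\lesssim|v|^{p-1}$.
\item[(H3)] For $\omega$ in an open interval $\mathcal O$, the equation
$\Delta\phi-\omega\phi+\beta(\phi^2)\phi=0$ has a ground state $\phi_\omega$
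(a positive radial $H^1$ solution), which is $C^1$ in $\omega$.
\item[(H4)] The mass $\|\phi_\omega\|_{L^2}^2$ has positive derivative on
$\mathcal O$.
\item[(H5)] On radial functions,
$-\Delta+\omega-\beta(\phi_\omega^2)-2\beta'(\phi_\omega^2)\phi_\omega^2$ has
trivial kernel and Morse index one.
\item[(H6)] The datum $u_0$ is even.
\item[(H7)] The linearization $H_\omega$, defined in \eqref{eq:H} and acting on
even functions, has a simple eigenvalue $\lambda(\omega)>0$, and
$N\lambda(\omega)<\omega<(N+1)\lambda(\omega)$ for an integer $N\ge1$.
\item[(H8)] The (FGR) coefficient $\Gamma(\omega,\omega)$ of \cite{CM}, recalled
in \eqref{eq:Gamma}, is bounded away from zero.
\item[(H9)] The only eigenvalues of $H_\omega$ are $0$ and $\pm\lambda(\omega)$,
and there is no resonance at $\pm\omega$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{thm:main}
Suppose that $d\ge3$, that (H1)--(H9) hold, and that $\omega_0\in\mathcal O$.
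There are $\eps_0,C>0$ with the following property. If
$$\eps:=\inf_{\gamma\in\R}\|u_0-e^{i\gamma}\phi_{\omega_0}\|_{H^1}<\eps_0,$$
then the solution $u$ of \eqref{eq:NLS} is global, and
$$\lim_{t\to\infty}
\|u(t)-e^{i\theta(t)}\phi_{\omega_+}-e^{it\Delta}h_\infty\|_{H^1}=0$$
for some $\theta\in C^1(\R;\R)$, $\omega_+\in\mathcal O$ and $h_\infty\in H^1$
satisfying $\|h_\infty\|_{H^1}+|\omega_+-\omega_0|\le C\eps$.
\end{theorem}

\begin{remark}
The idea is as follows. Let $z$ be the amplitude of the internal mode. After a
suitable profile is subtracted, the radiation $f$ is driven by a source
$z^{N+1}G$, whose frequency is close to $\mu=(N+1)\lambda(\omega_0)$. Solving
from $t=0$ shows that the response to this source is outgoing. Solving from
$t=T$ shows that it is incoming. Both statements hold up to a free wave, which
has size $\eps$ by orbital stability. A response that is both outgoing and
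incoming decays rapidly in space, whereas (FGR) says that
$(H_{\omega_0}-\mu)h=G$ has no rapidly decaying solution. This forces
$\|z^{N+1}\|_{L^2(0,T)}\lesssim\eps$.
\end{remark}

\begin{remark}
Only this nonsolvability (Hypothesis \ref{hyp:FGR}) enters the proof. The
Appendix shows that it follows from (H8). We do not treat the extension to
several modes sketched in \cite[Section 5]{CM}.
\end{remark}

\begin{remark}
No lemma of \cite{CM} is used in the proof. The results we quote are the Cauchy
theory, the classical orbital stability and linearization theory of ground
states, and the free endpoint Strichartz estimates. They are stated in
Section 2.
\end{remark}

\begin{remark}
Several ideas are borrowed. The profile is a version of the expansions in
\cite{GS,CM} and of the refined profile in \cite{CMa1}. The Fourier transform in
time is used as in Kato's smoothing theory \cite{Ka}, and our treatment of the
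time dependent phase is Beceanu's \cite{Be}. The division argument in Lemma
\ref{lem:free} goes back to Agmon \cite{Ag}. The nonlinear terms are estimated as
in \cite{GNT}, and the limit of the frequency is found from the mass as in
\cite{CMa2}. The reading of (FGR) as an obstruction to solvability appears in
\cite{SW}. Orbital stability was already exploited in the (FGR) step by
\cite{CM}, and Komech and Komech \cite{KK} used energy bounds to restrict the
time spectrum of a solution. What we have not found elsewhere is the two sided
estimate of Lemmas \ref{lem:stat} and \ref{lem:linear}.
\end{remark}

Section 2 collects the classical facts and studies the free resolvent. Section 3
constructs the profile and turns (FGR) into a stationary inequality. Section 4
proves Theorem \ref{thm:main}. The Appendix compares the two forms of (FGR).

We end with some notation. Put $\la x\ra=(1+|x|^2)^{1/2}$, $q=\frac{2d}{d-2}$ and
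$q'=\frac{2d}{d+2}$. The Hilbert space $H^{k,s}$ has norm
$(\sum_{|\alpha|\le k}\|\la x\ra^s\pd^\alpha h\|_{L^2}^2)^{1/2}$, and $\cS$ is
the Schwartz space. By H\"older's inequality,
\begin{equation}\label{eq:embed}
H^{1,d}\subset W^{1,q'},\qquad W^{1,q}\subset H^{1,-d}.
\end{equation}
The components of a vector $h$ are $h_1,h_2$. Implicit constants depend only on
$d$, $\beta$ and the ground state $\phi_{\omega_0}$.

\section{Linearization and set up}
From now on all spaces consist of even functions of $x$. Let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\cC W=\sigma_1\overline W,\quad \Phi_\omega={}^t(\phi_\omega,\phi_\omega).$$
On the real plane $\{W\in\C^2:\cC W=W\}$ define $g(W)=\beta(|W_1|^2)W$, and let
$g'$, $g''$ be its real derivatives. The substitution
${}^t(u,\bar u)=e^{i\theta(t)\sigma_3}W$ turns \eqref{eq:NLS} into
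\begin{equation}\label{eq:W}
iW_t=\dot\theta\sigma_3W-\sigma_3(\Delta W+g(W)).
\end{equation}
Its linearization at the solution $\theta=\omega t$, $W=\Phi_\omega$ is
\begin{equation}\label{eq:H}
\begin{gathered}
H_\omega=\sigma_3(-\Delta+\omega)+V_\omega,\\
V_\omega=-\sigma_3g'(\Phi_\omega)
=-\sigma_3\bigl[\beta(\phi_\omega^2)
+\beta'(\phi_\omega^2)\phi_\omega^2(1+\sigma_1)\bigr].
\end{gathered}
\end{equation}
It has real coefficients, and $\cC H_\omega=-H_\omega\cC$. We use three groups of
known facts.

\smallskip
(A) By (H1) and (H2), \eqref{eq:NLS} is locally well posed in $H^1$ and conserves
mass and energy. The solution is $C^1$ with values in $H^{-1}$ and belongs to
$L^2_{loc}W^{1,q}$ on its interval of existence \cite[Chapter 4]{Ca}. By
(H3)--(H6), for small $\eps$ it is global and
\begin{equation}\label{eq:orbital}
\sup_{t\in\R}\inf_{\gamma\in\R}
\|u(t)-e^{i\gamma}\phi_{\omega_0}\|_{H^1}\lesssim\eps,
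\end{equation}
see \cite{W1,GSS}. The linear rate is part of the classical argument. Indeed, let
$v=e^{-i\gamma}u-\phi_{\omega_0}$ with $\Im\int v\phi_{\omega_0}=0$. The mass
gives $\int v\phi_{\omega_0}=O(\eps+\|v\|_{L^2}^2)$. The conserved action differs
from that of $\phi_{\omega_0}$ by $O(\eps^2)$, and its Hessian is at least
$c\|v\|_{H^1}^2-C|\int v\phi_{\omega_0}|^2$.

\smallskip
(B) The generalized kernel of $H_\omega$ is spanned by $\sigma_3\Phi_\omega$ and
$\pd_\omega\Phi_\omega$ \cite{W2}. Let $\xi(\omega)$ be a real eigenfunction for
$\lambda(\omega)$. The Riesz projection $P_\omega$ associated with
$\{0,\pm\lambda(\omega)\}$ commutes with $\cC$, has a Schwartz kernel, and its
range has the basis
\begin{equation}\label{eq:basis}
\sigma_3\Phi_\omega,\quad\pd_\omega\Phi_\omega,\quad\xi(\omega),\quad
\sigma_1\xi(\omega).
\end{equation}
For $|\tau|<\omega$ and $k,s\ge0$, the operator $H_\omega-\tau:H^{k+2,s}\to
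H^{k,s}$ is a compact perturbation of an isomorphism. The implicit function
theorem and the Fredholm alternative in these spaces, with (H5), (H7) and (H9),
give the usual consequences. The maps $\omega\mapsto\phi_\omega,\xi(\omega)\in\cS$
and $\lambda(\omega)$ are smooth. For integers $|j|\le N$, the operator
$H_\omega-j\lambda(\omega)$ is invertible on $\cS\cap\ker P_\omega$, and
$(H_\omega-j\lambda(\omega))^{-1}(1-P_\omega)$ is smooth in $\omega$.

At the thresholds, (H9) implies that $H_\omega h=\pm\omega h$ has no nonzero
solution with $h=O(\la x\ra^{2-d})$. Such a solution would be an eigenfunction or
a resonance.

\smallskip
(C) The endpoint estimates of Keel and Tao \cite{KT}, applied to a function and
its gradient, read
\begin{equation}\label{eq:KT}
\begin{gathered}
\|e^{it\Delta}h\|_{L^2W^{1,q}}\lesssim\|h\|_{H^1},\qquad
\Bigl\|\int_\R e^{-is\Delta}F(s)\,ds\Bigr\|_{H^1}\lesssim\|F\|_{L^2W^{1,q'}},\\
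\Bigl\|\int_{\pm(t-s)>0}e^{i(t-s)\Delta}F(s)\,ds\Bigr\|_{L^2W^{1,q}}
\lesssim\|F\|_{L^2W^{1,q'}}.
\end{gathered}
\end{equation}

\smallskip
We write $H,V,P,\Phi$ for $H_\omega,V_\omega,P_\omega,\Phi_\omega$ at
$\omega=\omega_0$, and put
$$H_0=\sigma_3(-\Delta+\omega_0),\qquad \mu=(N+1)\lambda(\omega_0)>\omega_0.$$
Note that $V$ maps $H^{1,-d}$ boundedly to $H^{1,d}$. Unitarity for $|t|\le1$
and the explicit kernel of $e^{it\Delta}$ for $|t|\ge1$ give
\begin{equation}\label{eq:decay}
\|e^{-itH_0}\|_{H^{1,d}\to H^{1,-d}}\lesssim\la t\ra^{-d/2}.
\end{equation}
This is integrable because $d\ge3$. So for $\tau\in\R$ the outgoing and incoming
free resolvents are well defined by
\begin{equation}\label{eq:R}
R_\pm(\tau)=\pm i\int_{\pm t>0}e^{it\tau}e^{-itH_0}\,dt
=\lim_{\eta\downarrow0}(H_0-\tau\mp i\eta)^{-1}.
\end{equation}

\begin{lemma}\label{lem:free}
\emph{(i)} The operators $R_\pm(\tau):H^{1,d}\to H^{1,-d}$ are compact. They are
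norm continuous in $\tau$ and tend to $0$ in norm as $|\tau|\to\infty$.

\emph{(ii)} Let $h\in H^{1,-d}$ and $F\in\cS$ satisfy $h+R_\pm(\tau)(Vh+F)=0$ for
both signs. Then $(H-\tau)h=-F$. Moreover $h\in\cS$ if $|\tau|\ne\omega_0$, and
$h=O(\la x\ra^{2-d})$ if $|\tau|=\omega_0$.
\end{lemma}
\begin{proof}
(i) For $t\ne0$, the explicit kernel shows that
$\la x\ra^{-d}e^{it\Delta}\la x\ra^{-d}$ is a Hilbert--Schmidt operator depending
continuously on $t$. Since $e^{it\Delta}$ commutes with $\nabla$, \eqref{eq:R} is
the Fourier transform of an integrable function with values in the compact
operators. The Riemann--Lebesgue lemma gives the claim.

(ii) Let $w=Vh+F$. By \eqref{eq:R}, $(H_0-\tau)h=-w$. Elliptic regularity gives
$h\in H^{k,-d}$ for every $k$, so $w\in\cS$. Suppose $\tau\ge0$; for $\tau<0$ the
two components exchange roles. With $\mathcal F$ the Fourier transform in $x$,
$$\mathcal Fh_1(\zeta)=-\frac{\mathcal Fw_1(\zeta)}{|\zeta|^2+\omega_0-\tau\mp i0},
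\qquad
\mathcal Fh_2(\zeta)=\frac{\mathcal Fw_2(\zeta)}{|\zeta|^2+\omega_0+\tau}.$$
Hence $h_2\in\cS$, and $h_1\in\cS$ if $\tau<\omega_0$. If $\tau=\omega_0$, then
$-h_1$ is the Newtonian potential of $w_1$, which is $O(\la x\ra^{2-d})$. If
$\tau>\omega_0$, subtracting the two formulas for $\mathcal Fh_1$ shows that
$\mathcal Fw_1$ vanishes on the sphere $|\zeta|^2=\tau-\omega_0$. The quotient is
then a Schwartz function.
\end{proof}

\section{Profile expansion and modulation}
We first look for a family $\Psi(\omega,z)$, $z\in\C$, which is almost invariant
under \eqref{eq:W}. For such a family and a velocity
$\by=(y_\theta,y_\omega,y_z)\in\R^2\times\C$, put
$$\cM(\omega,z)\by=y_\theta\sigma_3\Psi
-i(y_\omega\pd_\omega+y_z\pd_z+\overline{y_z}\,\pd_{\bar z})\Psi.$$
If the parameters move by $(\dot\theta,\dot\omega,\dot z)=\bv(\omega,z)$, then
$\Psi$ solves \eqref{eq:W} up to the residual
\begin{equation}\label{eq:res}
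\cR(\omega,z)=\cM(\omega,z)\bv(\omega,z)-\sigma_3(\Delta\Psi+g(\Psi)).
\end{equation}

\begin{lemma}\label{lem:profile}
There are polynomials in $z,\bar z$, with coefficients smooth in $\omega$,
\begin{equation}\label{eq:ansatz}
\begin{aligned}
\Psi&=\Phi_\omega+z\xi(\omega)+\bar z\sigma_1\xi(\omega)
+\sum_{2\le m+n\le N+1}\Psi_{m,n}(\omega)z^m\bar z^n,\\
\bv&=(\omega,0,-i\lambda(\omega)z)+O(|z|^2)\in\R^2\times\C,
\end{aligned}
\end{equation}
such that $\cC\Psi=\Psi$, $\Psi_{m,n}(\omega)\in\cS\cap\ker P_\omega$,
$\Psi_{N+1,0}=\Psi_{0,N+1}=0$, and
\begin{equation}\label{eq:G}
\cR=z^{N+1}G_+(\omega)+\bar z^{N+1}G_-(\omega)+O(|z|^{N+2})\quad\text{in $\cS$},
\end{equation}
locally uniformly in $\omega$. Here $G_\pm(\omega)\in\cS\cap\ker P_\omega$ are
smooth in $\omega$, and $G_-=-\cC G_+$.
\end{lemma}
\begin{proof}
For any pair of the form \eqref{eq:ansatz} with $\cC\Psi=\Psi$, the residual is a
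smooth $\cS$-valued function with $\cC\cR=-\cR$. Also, by \eqref{eq:basis},
\begin{equation}\label{eq:iso}
\cM(\omega,0)\by=y_\theta\sigma_3\Phi_\omega-iy_\omega\pd_\omega\Phi_\omega
-iy_z\xi-i\overline{y_z}\,\sigma_1\xi
\end{equation}
is a real linear bijection from $\R^2\times\C$ onto
$\{W\in\Ran P_\omega:\cC W=-W\}$.

Start with the terms of degree at most one in \eqref{eq:ansatz}. The equations
for $\phi_\omega$ and $\xi$ give $\cR=O(|z|^2)$. Now let $2\le k\le N+1$ and
suppose that $\cR=\cR_k+O(|z|^{k+1})$, where
$\cR_k=\sum_{m+n=k}\cR_{m,n}z^m\bar z^n$. Add $\sum_{m+n=k}\Psi_{m,n}z^m\bar z^n$
to $\Psi$, and add to $\bv$ a polynomial $\by$ homogeneous of degree $k$. This
creates no terms of lower degree in $\cR$, and it replaces $\cR_k$ by
\begin{equation}\label{eq:step}
\cR_k+\cM(\omega,0)\by
+\sum_{m+n=k}\bigl(H_\omega-(m-n)\lambda(\omega)\bigr)\Psi_{m,n}z^m\bar z^n.
\end{equation}
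Take $\by=-\cM(\omega,0)^{-1}P_\omega\cR_k$ and, whenever $|m-n|\le N$,
$$\Psi_{m,n}=-\bigl(H_\omega-(m-n)\lambda(\omega)\bigr)^{-1}(1-P_\omega)\cR_{m,n}.$$
Since $\cC\cR_{m,n}=-\cR_{n,m}$, we have $\cC\Psi_{m,n}=\Psi_{n,m}$, so the
identity $\cC\Psi=\Psi$ is preserved. For $k\le N$ this choice makes
\eqref{eq:step} vanish. For $k=N+1$ only the monomials $z^{N+1}$ and
$\bar z^{N+1}$ remain, and their coefficients lie in $\ker P_\omega$.
\end{proof}

Henceforth $G_\pm$ means $G_\pm(\omega_0)$. We decompose the solution using the
fixed projection $P$.

\begin{lemma}\label{lem:mod}
For small $\eps$ there are $C^1$ functions $\theta,\omega,z$ on $\R$ such that
\begin{gather}
{}^t(u,\bar u)=e^{i\theta\sigma_3}\bigl(\Psi(\omega,z)+f\bigr),\qquad Pf=0,
\label{eq:decomp}\\
\sup_{t\in\R}\bigl(|\omega(t)-\omega_0|+|z(t)|+\|f(t)\|_{H^1}\bigr)\lesssim\eps.
\label{eq:small}
\end{gather}
\end{lemma}
\begin{proof}
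For $U=\cC U\in H^{-1}$, the expression
$P(e^{-i\theta\sigma_3}U-\Psi(\omega,z))$ is smooth in all its arguments and
takes values in $\{W\in\Ran P:\cC W=W\}$. It vanishes at
$(U,\theta,\omega,z)=(\Phi,0,\omega_0,0)$. Its derivative in $(\theta,\omega,z)$
there is $-i\cM(\omega_0,0)$, which is bijective by \eqref{eq:iso}. The implicit
function theorem and gauge invariance give a smooth map
$U\mapsto(\theta\bmod2\pi,\omega,z)$ near the circle
$\{e^{i\gamma\sigma_3}\Phi\}$. Compose it with the solution, lift $\theta$ to
$\R$, and use \eqref{eq:orbital}.
\end{proof}

Put $a=\dot\theta-\omega_0$ and $b=z^{N+1}$. Inserting \eqref{eq:decomp} in
\eqref{eq:W} and using \eqref{eq:res}, we find
\begin{equation}\label{eq:system}
if_t=(H+a\sigma_3)f+bG_++\bar bG_-+E,\qquad Pf=0,\qquad i\dot b=\mu b+e,
\end{equation}
where
\begin{align*}
E&=\cN+(\cR-bG_+-\bar bG_-)+\cM(\omega,z)\bd,\\
\cN&=-\sigma_3\bigl(g(\Psi+f)-g(\Psi)-g'(\Phi)f\bigr),\\
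\bd&=(\dot\theta,\dot\omega,\dot z)-\bv(\omega,z),\\
e&=(N+1)z^N\bigl(i\dot z-\lambda(\omega_0)z\bigr).
\end{align*}

Our form of (FGR) says that the induction in Lemma \ref{lem:profile} cannot
remove the last two monomials.

\begin{hypothesis}\label{hyp:FGR}
The equation $(H-\mu)h=G_+$ has no solution $h\in\cS$.
\end{hypothesis}

It is used once, in the next lemma.

\begin{lemma}\label{lem:stat}
Assume Hypothesis \ref{hyp:FGR}. Let $\tau\in\R$, $c=(c_+,c_-)\in\C^2$ and
$h\in H^{1,-d}$ with $Ph=0$. Put $w=Vh+c_+G_++c_-G_-$. Then, uniformly in $\tau$,
\begin{equation}\label{eq:stat}
\|h\|_{H^{1,-d}}+|c|\lesssim\sum_\pm\|h+R_\pm(\tau)w\|_{H^{1,-d}}
+\sum_\pm\frac{|\tau\mp\mu|}{\la\tau\ra}|c_\pm|.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise there is a sequence $(\tau_n,c_n,h_n)$ for which the left side equals
$1$ and the right side tends to $0$. The corresponding $w_n$ are bounded in
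$H^{1,d}$. If $|\tau_n|\to\infty$ along a subsequence, then $c_n\to0$, and
$h_n\to0$ by Lemma \ref{lem:free}(i), which is impossible. So we may assume
$\tau_n\to\tau$ and $c_n\to c$. Since $h_n=-R_+(\tau)w_n+o(1)$ and $R_+(\tau)$ is
compact, we may also assume $h_n\to h$ in $H^{1,-d}$. In the limit,
$$(h,c)\ne0,\qquad Ph=0,\qquad(\tau\mp\mu)c_\pm=0,\qquad h+R_\pm(\tau)w=0$$
for both signs. Lemma \ref{lem:free}(ii) applies with $F=c_+G_++c_-G_-$.

If $c=0$, then $Hh=\tau h$, and either $h\in\cS$, or $|\tau|=\omega_0$ and
$h=O(\la x\ra^{2-d})$. By (H9) and $Ph=0$ we get $h=0$, a contradiction. If
$c_+\ne0$, then $\tau=\mu$ and $c_-=0$, so $-h/c_+\in\cS$ solves the equation in
Hypothesis \ref{hyp:FGR}. If $c_-\ne0$, then $\tau=-\mu$ and $c_+=0$, and
$-\cC(h/c_-)\in\cS$ solves it. Both cases are excluded.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Since (H8) implies Hypothesis \ref{hyp:FGR} (Lemma \ref{lem:H8}), Theorem
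\ref{thm:main} follows from \eqref{eq:decomp} and the next statement.

\begin{theorem}\label{thm:precise}
Assume $d\ge3$, (H1)--(H7), (H9) and Hypothesis \ref{hyp:FGR}. For small $\eps$,
the functions in Lemma \ref{lem:mod} satisfy
\begin{equation}\label{eq:global}
\|f\|_{L^2(0,\infty;W^{1,q})}+\|z^{N+1}\|_{L^2(0,\infty)}\lesssim\eps.
\end{equation}
There are $\omega_+\in\mathcal O$ and $h_\infty\in H^1$ with
$|\omega_+-\omega_0|+\|h_\infty\|_{H^1}\lesssim\eps$ such that, as $t\to\infty$,
$$z(t)\to0,\qquad\omega(t)\to\omega_+,\qquad
\|e^{i\theta(t)}f_1(t)-e^{it\Delta}h_\infty\|_{H^1}\to0.$$
\end{theorem}

We work in the spaces
$$X_T=L^2(0,T;W^{1,q}),\qquad Y_T=L^2(0,T;W^{1,q'}),\qquad Z=L^2(\R;H^{1,-d}).$$
The proof rests on two lemmas. The first regards \eqref{eq:system} as a linear
system for $(f,b)$, with $a,E,e$ given.

\begin{lemma}\label{lem:linear}
There is $\delta>0$ such that the following holds uniformly in $T>0$. Let
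$a\in C([0,T];[-\delta,\delta])$, $E\in Y_T$ and $e\in L^2(0,T)$. If
$f\in C([0,T];H^1)$ and $b\in C^1([0,T];\C)$ satisfy \eqref{eq:system}, then
$$\|f\|_{X_T}+\|b\|_{L^2(0,T)}\lesssim
M:=\sum_{t\in\{0,T\}}\bigl(\|f(t)\|_{H^1}+|b(t)|\bigr)
+\|E\|_{Y_T}+\|e\|_{L^2(0,T)}.$$
\end{lemma}

The second says that for the actual solution $a$, $E$ and $e$ are small.

\begin{lemma}\label{lem:error}
For small $\eps$ we have $|a|+|\dot z|\lesssim\eps$ for all $t$, and, for almost
every $t$,
$$\|E\|_{W^{1,q'}}+|e|\lesssim\eps^{2/d}\bigl(\|f\|_{W^{1,q}}+|b|\bigr).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Extend $f,b,a,E,e$ by zero outside $[0,T]$, and put
$$w=Vf+bG_++\bar bG_-,\qquad B=\|f\|_Z+\|b\|_{L^2}.$$
Then $B<\infty$ and $\|w\|_{L^2H^{1,d}}\lesssim B$. Let
$$S(t,s)=e^{-i\sigma_3\int_s^ta}\,e^{-i(t-s)H_0},\qquad
K^a_\pm F(t)=\pm i\int_{\pm(t-s)>0}S(t,s)F(s)\,ds.$$
Duhamel's formula, started from $0$ and from $T$, gives for all real $t\ne0,T$
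\begin{equation}\label{eq:duhamel}
\begin{aligned}
f+K^a_+(w+E)&=\mathbf 1_{t>0}S(t,0)f(0)-\mathbf 1_{t>T}S(t,T)f(T),\\
f+K^a_-(w+E)&=\mathbf 1_{t<T}S(t,T)f(T)-\mathbf 1_{t<0}S(t,0)f(0).
\end{aligned}
\end{equation}
The components of $S(t,s)$ are $e^{\pm i(t-s)\Delta}$ times a unimodular function
of $t$ and a unimodular function of $s$. So \eqref{eq:KT} holds for $S$ with
constants independent of $a$, and \eqref{eq:duhamel} yields
\begin{equation}\label{eq:both}
\|f+K^a_\pm w\|_{L^2(\R;W^{1,q})}\lesssim M.
\end{equation}

Next we remove the phase. By \eqref{eq:decay},
$$\|S(t,s)-e^{-i(t-s)H_0}\|_{H^{1,d}\to H^{1,-d}}
\lesssim\min(1,\delta|t-s|)\la t-s\ra^{-d/2}.$$
The integral of the right side in $t-s$ is $O(\delta^{1/2})$. Young's inequality
gives $\|(K^a_\pm-K^0_\pm)w\|_Z\lesssim\delta^{1/2}B$. With \eqref{eq:embed} and
\eqref{eq:both}, we obtain
\begin{equation}\label{eq:frozen}
\|f+K^0_\pm w\|_Z\lesssim M+\delta^{1/2}B.
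\end{equation}

Now take the Fourier transform in time, $\hat f(\tau)=\int e^{it\tau}f(t)\,dt$.
The operator $K^0_\pm$ is a convolution, and by \eqref{eq:R} the transform of
$f+K^0_\pm w$ is $\hat f+R_\pm(\tau)\hat w$. Here
$$\hat w=V\hat f+c_+G_++c_-G_-,\qquad c_+(\tau)=\hat b(\tau),\qquad
c_-(\tau)=\overline{\hat b(-\tau)}.$$
Integration by parts in the equation for $b$ gives
$$(\tau-\mu)\hat b(\tau)=\hat e(\tau)+ib(0)-ie^{iT\tau}b(T).$$
Since $\la\tau\ra^{-1}\in L^2\cap L^\infty$, it follows that
\begin{equation}\label{eq:freq}
\bigl\|\la\tau\ra^{-1}(\tau\mp\mu)c_\pm\bigr\|_{L^2(\R)}\lesssim M.
\end{equation}
For each $\tau$ we have $P\hat f(\tau)=0$, so we may apply \eqref{eq:stat} with
$h=\hat f(\tau)$. Take the $L^2$ norm in $\tau$. By Plancherel's theorem,
\eqref{eq:frozen} and \eqref{eq:freq},
$$B\lesssim M+\delta^{1/2}B.$$
For small $\delta$ this gives $B\lesssim M$. Finally, \eqref{eq:both},
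\eqref{eq:KT} and \eqref{eq:embed} give
$\|f\|_{X_T}\lesssim M+\|w\|_{Y_T}\lesssim M+B\lesssim M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:error}]
Let $\rho=\la x\ra^{-d}$. By \eqref{eq:small},
$|\Psi|+|\nabla\Psi|\lesssim\rho$ and
$|\Psi-\Phi|+|\nabla(\Psi-\Phi)|\lesssim\eps\rho$. We have
\begin{align*}
-\sigma_3\cN&=\int_0^1\bigl(g'(\Psi+sf)-g'(\Phi)\bigr)f\,ds,\\
-\sigma_3\pd_j\cN&=\bigl(g'(\Psi+f)-g'(\Phi)\bigr)\pd_jf+Q_j,\\
Q_j&=\bigl(g'(\Psi+f)-g'(\Psi)\bigr)\pd_j\Psi-g''(\Phi)(f,\pd_j\Phi).
\end{align*}
At points where $|f|\le1$, the smoothness of $g$ and $g''(0)=0$ give
$$|g'(\Psi+sf)-g'(\Phi)|\lesssim(\rho+|f|)(\eps\rho+|f|),\qquad
|Q_j|\lesssim\rho(\eps+|f|)|f|.$$
At points where $|f|>1$, (H2) gives
$$|g'(\Psi+sf)-g'(\Phi)|\lesssim|f|^{4/(d-2)},\qquad
|Q_j|\lesssim|f|^{1+4/(d-2)}.$$
Therefore $|\cN|\lesssim\nu|f|$ and $|\nabla\cN|\lesssim\nu(|f|+|\nabla f|)$
everywhere, with
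$$\nu=\eps\rho+\rho|f|^{2/d}+|f|^{4/d}+|f|^{4/(d-2)}.$$
By \eqref{eq:small} and Sobolev's inequality,
$\|f\|_{L^2}+\|f\|_{L^q}\lesssim\eps$, and so
$\|\nu\|_{L^{d/2}}\lesssim\eps^{2/d}$. As $1/q'=1/q+2/d$, H\"older's inequality
gives
\begin{equation}\label{eq:N}
\|\cN\|_{W^{k,q'}}\lesssim\eps^{2/d}\|f\|_{W^{k,q}},\qquad k=0,1.
\end{equation}
By \eqref{eq:G} and \eqref{eq:small},
\begin{equation}\label{eq:Rerr}
\|\cR-bG_+-\bar bG_-\|_{W^{1,q'}}\lesssim\eps|b|.
\end{equation}

It remains to bound $\bd$. Apply $P$ to the first equation in \eqref{eq:system}.
Since $Pf=PHf=PG_\pm=0$, we get
$$-P\cM(\omega,z)\bd=aP\sigma_3f+P\cN+P(\cR-bG_+-\bar bG_-).$$
The left side has norm comparable to $|\bd|$, by \eqref{eq:iso} and
\eqref{eq:small}. By \eqref{eq:ansatz}, $|a|\lesssim|\bd|+\eps$. Thus the first
term on the right is $O(\eps|\bd|+\eps\|f\|_{L^q})$. Absorbing $\eps|\bd|$ and
using \eqref{eq:N} and \eqref{eq:Rerr}, we obtain
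\begin{equation}\label{eq:d}
|\bd|\lesssim\eps^{2/d}\bigl(\|f\|_{L^q}+|b|\bigr)\lesssim\eps.
\end{equation}
Also by \eqref{eq:ansatz}, $|i\dot z-\lambda(\omega_0)z|\lesssim|\bd|+\eps|z|$,
so $|e|\lesssim|\bd|+\eps|b|$. These bounds and \eqref{eq:N}--\eqref{eq:d} prove
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Fix $T>0$. By (A), $\|f\|_{X_T}$ is finite. Lemmas \ref{lem:linear} and
\ref{lem:error}, with \eqref{eq:small} at $t=0$ and $t=T$, give
$$\|f\|_{X_T}+\|b\|_{L^2(0,T)}\lesssim
\eps+\eps^{2/d}\bigl(\|f\|_{X_T}+\|b\|_{L^2(0,T)}\bigr).$$
Absorb the last term and let $T\to\infty$. This proves \eqref{eq:global}. Since
$\dot z$ is bounded, it follows that $z(t)\to0$.

By \eqref{eq:global} and Lemma \ref{lem:error}, $F=Vf+bG_++\bar bG_-+E$ belongs
to $Y_\infty$. The function $v=e^{i\theta}f_1$ solves
$iv_t+\Delta v=e^{i\theta}F_1$. By the second estimate in \eqref{eq:KT},
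$e^{-it\Delta}v(t)$ converges in $H^1$ to some $h_\infty$, and
$\|h_\infty\|_{H^1}\lesssim\eps$ by \eqref{eq:small}. Hence
$$u(t)=e^{i\theta(t)}\phi_{\omega(t)}+e^{it\Delta}h_\infty+o(1)
\quad\text{in $H^1$}.$$
The first term stays in a compact subset of $L^2$, and the second tends weakly to
$0$. Conservation of mass therefore gives
$$\lim_{t\to\infty}\|\phi_{\omega(t)}\|_{L^2}^2
=\|u_0\|_{L^2}^2-\|h_\infty\|_{L^2}^2.$$
By (H4), $\omega(t)$ has a limit $\omega_+$, and
$|\omega_+-\omega_0|\lesssim\eps$ by \eqref{eq:small}.
\end{proof}

\appendix
\section{The two forms of (FGR)}
We recall what the coefficient in (H8) is. In \cite[Section 3]{CM} the solution
is written as $e^{i\theta\sigma_3}(\widetilde\Psi(\omega,z)+f_N)$, with
$P_\omega f_N=0$. Here $\widetilde\Psi$ has the form \eqref{eq:ansatz}, with
terms of degree at most $N$ and with $\widetilde\Psi_{m,n}\in\ker P_\omega$.
These coefficients are chosen so that the source in the equation for $f_N$, that
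is, the value of $i(1-P_\omega)\pd_tf_N$ when $f_N=0$, has the form
\begin{equation}\label{eq:source}
\sum_{m+n=N+1}\Phi^{(N)}_{m,n}(\omega)z^m\bar z^n+O(|z|^{N+2}).
\end{equation}
The vectors $\Phi^{(N)}_{m,n}$ are real. As recorded at the end of the Appendix
of \cite{CM}, the number in (H8) is, up to sign,
\begin{equation}\label{eq:Gamma}
\Gamma(\omega_0,\omega_0)=\Im\bigl\la(H-\mu-i0)^{-1}
\Phi^{(N)}_{N+1,0}(\omega_0),\gamma\bigr\ra .
\end{equation}
Here $\gamma\in\cS$ is a real vector whose form does not matter to us. The
boundary value in this definition is the limit of $(H-\mu-i\eta)^{-1}$ as
$\eta\downarrow0$, as an operator from $H^{0,s}$ to $H^{0,-s}$ for large $s$
(see \cite{CPV}).

\begin{lemma}\label{lem:H8}
If $\Gamma(\omega_0,\omega_0)\ne0$, then Hypothesis \ref{hyp:FGR} holds.
\end{lemma}
\begin{proof}
We first check that $\Phi^{(N)}_{N+1,0}(\omega)=G_+(\omega)$. Let
$\tilde\bv(\omega,z)$ be the value of $(\dot\theta,\dot\omega,\dot z)$ at a time
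when $f_N=0$. Let $\widetilde\cR$ be the residual \eqref{eq:res} of the pair
$(\widetilde\Psi,\tilde\bv)$. At such a time \eqref{eq:W} gives
$i\pd_tf_N=\widetilde\cR$, and differentiating $P_\omega f_N=0$ gives
$P_\omega\widetilde\cR=0$. By \eqref{eq:iso}, the last equation determines
$\tilde\bv$ as a smooth function equal to
$(\omega,0,-i\lambda(\omega)z)+O(|z|^2)$. It also shows that $\widetilde\cR$
equals \eqref{eq:source}.

For each $k\le N$ there is only one choice of $\by$ and of
$\Psi_{m,n}\in\ker P_\omega$ which makes \eqref{eq:step} vanish. By induction,
$(\widetilde\Psi,\tilde\bv)$ and $(\Psi,\bv)$ agree up to degree $N$. Neither
profile contains the monomial $z^{N+1}$. So by \eqref{eq:step} with $k=N+1$, the
coefficients of $z^{N+1}$ in $\widetilde\cR$ and $\cR$ differ by an element of
$\Ran P_\omega$. Both lie in $\ker P_\omega$, hence they are equal.

Suppose now that $(H-\mu)h=G_+$ with $h\in\cS$. Since $H$ and $G_+$ are real, we
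may take $h$ real. As $\eta\downarrow0$,
$$(H-\mu-i\eta)^{-1}G_+=h+i\eta(H-\mu-i\eta)^{-1}h\longrightarrow h
\quad\text{in $H^{0,-s}$}.$$
Then \eqref{eq:Gamma} gives $\Gamma(\omega_0,\omega_0)=\Im\la h,\gamma\ra=0$, a
contradiction.
\end{proof}

\end{document}
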